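\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Capa}{\mathbf{Cap}}
\newcommand{\FK}[1]{(\mathrm{FK}_{#1})}

\title{Besov classes on Dirichlet spaces: necessary and sufficient conditions for the Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sobolev inequality for heat semigroup-based Besov classes is known under ultracontractivity and a weak monotonicity or pseudo-Poincar\'e assumption. We prove it under a strictly weaker condition, which is also necessary on self-similar spaces with sub-Gaussian heat kernel estimates and cutoff functions. We give a capacitary characterization valid on every Dirichlet space, and we find the optimal Lorentz target on products. We also determine the exponents for which ultracontractivity alone suffices. Finally, for every $p\ne2$ we construct a space with two-sided sub-Gaussian estimates on which the Sobolev inequality, and hence weak monotonicity, fails at the critical Besov exponent.
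\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Motivation}

Let $(X,\mu,\mathcal E,\mathcal F)$ be a Dirichlet space with conservative heat semigroup $\{P_t\}$. Throughout the paper,
\[
p\ge1,\qquad \alpha>0,\qquad \beta>p\alpha,\qquad q=\frac{p\beta}{\beta-p\alpha}.
\]
For $f\in L^p(X,\mu)$ put
\[
e(f,t)=\Big(\int_X\int_X|f(x)-f(y)|^p\,p_t(x,dy)\,d\mu(x)\Big)^{1/p},
\]
\[
\|f\|_{p,\alpha}=\sup_{t>0}t^{-\alpha}e(f,t),\qquad \Var(f)=\liminf_{t\to0}t^{-\alpha}e(f,t),
\]
and let $\B^{p,\alpha}(X)$ be the space of those $f$ with $\|f\|_{p,\alpha}<\infty$.

Alonso Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev \cite[Theorem 1.1]{I} extended Varopoulos' theorem \cite{Var} to all $p\ge1$. They proved the Sobolev inequality
\begin{equation}\tag{S}\label{S}
\|f\|_{q}\le S\,\|f\|_{p,\alpha},\qquad f\in\B^{p,\alpha}(X),
\end{equation}
under two hypotheses. The first is ultracontractivity,
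\begin{equation}\tag{U}\label{U}
p_t(x,y)\le Ct^{-\beta},\qquad t>0,
\end{equation}
which by itself yields the weak-type version of \eqref{S}. The second is now often called weak monotonicity:
\begin{equation}\tag{P}\label{P}
\|f\|_{p,\alpha}\le C\,\Var(f),\qquad f\in L^p(X,\mu).
\end{equation}
Alonso Ruiz and Baudoin \cite{AB} later relaxed \eqref{P} to the pseudo-Poincar\'e inequality
\begin{equation}\tag{PPI}\label{PPI}
\|f-P_tf\|_p\le Ct^\alpha\,\Var(f),\qquad f\in\B^{p,\alpha}(X),\ t>0.
\end{equation}

The aim of this paper is to identify exactly what is needed for \eqref{S}. For $0\le\theta\le1$, we say that $\FK\theta$ holds if every $g\in\B^{p,\alpha}(X)$ with $\mu(g\neq0)<\infty$ satisfies the Faber--Krahn type inequality
\[
\|g\|_p\le C\,\mu(g\ne0)^{\alpha/\beta}\,\Var(g)^{\theta}\,\|g\|_{p,\alpha}^{1-\theta}.
\]
This condition becomes stronger as $\theta$ grows. Hypothesis \eqref{U} gives $\FK0$, and together with \eqref{P} or \eqref{PPI} it gives $\FK1$; see Lemma \ref{lem:T}. The true threshold for \eqref{S} lies strictly between these two values.

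\begin{theorem}\label{thm:FK}
Let $0<\theta\le1$.
\begin{enumerate}
\item On any Dirichlet space, $\FK\theta$ implies the Lorentz space estimate
\[
\|f\|_{L^{q,p/\theta}}\le C\,\Var(f)^\theta\,\|f\|_{p,\alpha}^{1-\theta},\qquad f\in\B^{p,\alpha}(X).
\]
In particular, \eqref{S} holds as soon as $\FK\theta$ holds with $\theta=1-p\alpha/\beta$.
\item Suppose that $X$ is self-similar, with sub-Gaussian estimates and cutoff functions (Definition \ref{def:H}). Then $\B^{p,\alpha}(X)\subset L^{q,p/\theta}$ if and only if $\FK\theta$ holds. In particular, \eqref{S} is equivalent to $\FK{1-p\alpha/\beta}$.
\end{enumerate}
\end{theorem}

We do not claim the converse in part 2 beyond that class of spaces. On a general space there is a less explicit characterization, in which the limit $t\to0$ is replaced by an average over all times. A \emph{mean} is a positive linear functional $m$ on the bounded functions on $(0,\infty)$ with $m(1)=1$. Write $\Phi_f(t)=t^{-p\alpha}e(f,t)^p$ and
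\[
\Capa_m(E)=\inf\{m(\Phi_f):\ f\in\B^{p,\alpha}(X),\ \mathbf 1_E\le f\le1\}.
\]

\begin{theorem}\label{thm:cap}
On any Dirichlet space, \eqref{S} holds if and only if there is a constant $M$ with the following property: for every $w\ge0$ with $\|w\|_{\beta/(p\alpha)}\le1$ there is a mean $m$ such that
\[
\int_Ew\,d\mu\le M\,\Capa_m(E)\qquad\text{for all measurable }E\subset X.
\]
The best constants satisfy $M\le S^p\le4^pM$.
\end{theorem}

Intermediate values of $\theta$ do occur. The next theorem proves \eqref{S} on spaces to which neither \cite{I} nor \cite{AB} applies. The bump functions in its statement are test functions with the natural scaling; see Definition \ref{def:bump}.

\begin{theorem}\label{thm:prod}
Let $X_1,X_2$ satisfy \eqref{U} with exponents $\beta_1,\beta_2>0$, let $X=X_1\times X_2$ and $\beta=\beta_1+\beta_2$. Assume that $X_1$ satisfies \eqref{P}.
\begin{enumerate}
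\item $X$ satisfies $\FK{\beta_1/\beta}$. In particular, \eqref{S} holds whenever $\beta_2\le p\alpha$.
\item Suppose also that $X_1$ has bumps of order $\alpha$ and $X_2$ has bumps of some order $\gamma>\alpha$. Then, for $1\le r<\infty$,
\[
\B^{p,\alpha}(X)\subset L^{q,r}\iff r\ge p\beta/\beta_1 .
\]
Thus \eqref{S} holds if and only if $\beta_2\le p\alpha$, while \eqref{P} and \eqref{PPI} always fail on $X$.
\end{enumerate}
\end{theorem}

It remains to ask whether the second hypothesis can simply be deleted. Weak monotonicity holds at the critical Besov exponent on nested fractals \cite{GYZ} and on the Sierpi\'nski carpet \cite{MS}. One might therefore hope that criticality of $\alpha$, perhaps with sub-Gaussian estimates, could take its place.

\begin{theorem}\label{thm:drop}
\begin{enumerate}
\item The implication \eqref{U}$\Rightarrow$\eqref{S} holds on every Dirichlet space if and only if $\alpha\ge\max\{1/2,1/p\}$.
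\item For every $p\in[1,\infty)\setminus\{2\}$ there are an Ahlfors regular Dirichlet space $X$ with two-sided sub-Gaussian heat kernel estimates and an exponent $\alpha$, with $p\alpha<\beta=d_H/d_W$, such that:
\begin{itemize}
\item $\B^{p,\alpha}(X)$ is dense in $L^p$, and $\B^{p,\alpha'}(X)=\{0\}$ for all $\alpha'>\alpha$;
\item $\B^{p,\alpha}(X)\not\subset L^q$.
\end{itemize}
In particular \eqref{S}, \eqref{P} and \eqref{PPI} all fail at the critical exponent of $X$.
\end{enumerate}
\end{theorem}

\subsection*{Structure of the paper}

Section 2 fixes notation and collects three elementary lemmas. Theorems \ref{thm:FK} and \ref{thm:cap} are proved in Section 3. Section 4 treats products and examples, and Section 5 contains the proof of Theorem \ref{thm:drop}.

Several earlier works are close to this one. The truncation method is due to Maz'ya \cite{Maz} and to Bakry, Coulhon, Ledoux and Saloff-Coste \cite{BCLS}; the case $\theta=1$ of Theorem \ref{thm:FK}(1) is part of their theory. The separation argument in Theorem \ref{thm:cap} is modelled on Maurey's factorization theorems \cite{Mau}. For anisotropic Lipschitz classes on $\R^n$, a Euclidean analogue of Theorem \ref{thm:prod} goes back to Kolyada and Netrusov; see \cite{Kol} and the references there.

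The ``if'' part of Theorem \ref{thm:drop}(1) is included to complete the picture, and little of it is new. For $p\ge2$ it follows from \cite[Proposition 5.3]{I} and \cite{AB}. We derive it from the validity of \eqref{P} in that range, which Alonso Ruiz, Baudoin and Chen \cite{ABC} recently proved for weighted graphs in discrete time. Our proof for Dirichlet spaces uses the Markov type arguments of \cite{Ball,NPSS}.

\section{Preliminaries}

We work in the setting of \cite[Section 2]{I}. The measure $\mu$ is $\sigma$-finite, and $\nu_t(dx,dy)=p_t(x,dy)\mu(dx)$ is symmetric with marginals $\mu$. We write $\|\cdot\|_p$ for the norm of $L^p(X,\mu)$. The letters $c,C$ denote positive constants that may change from line to line.

Minkowski's and Jensen's inequalities give
\begin{equation}\label{basic}
\|f-P_tf\|_p\le e(f,t)\le2\|f\|_p,\qquad e(f,t+h)\le e(f,t)+e(f,h).
\end{equation}
Moreover $e(f,h)\to0$ as $h\to0$. For indicators this follows from $e(\mathbf 1_E,h)^p=2\langle\mathbf 1_E-P_h\mathbf 1_E,\mathbf 1_E\rangle$, and the general case follows by density. Normal contractions decrease $e(f,t)$, so it suffices to prove our inequalities for $f\ge0$.

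For $1\le r\le\infty$, the Lorentz norm satisfies
\begin{equation}\label{lor}
\|f\|_{L^{q,r}}\simeq\big\|\big(2^k\mu(|f|>2^k)^{1/q}\big)_{k\in\mathbb Z}\big\|_{\ell^r},
\end{equation}
and $L^{q,q}=L^q$. Since $\B^{p,\alpha}(X)$ is a Banach space \cite[Proposition 4.14]{I}, the closed graph theorem shows that an inclusion $\B^{p,\alpha}(X)\subset L^{q,r}$ implies
\begin{equation}\label{cg}
\|f\|_{L^{q,r}}\le C\big(\|f\|_p+\|f\|_{p,\alpha}\big).
\end{equation}

\begin{lemma}\label{lem:cut}
Let $\nu$ be a measure on $X\times X$ and $Q(f)=\int|f(x)-f(y)|^p\,d\nu$.
\begin{enumerate}
\item If $f\ge0$ and $f_k=(f-2^k)_+\wedge2^k$, then $\sum_{k\in\mathbb Z}Q(f_k)\le Q(f)$.
\item If $g_1,\dots,g_n\ge0$ and $G=(\sum_jg_j^p)^{1/p}$, then $Q(G)\le\sum_jQ(g_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, note that $\sum_k|f_k(x)-f_k(y)|=|f(x)-f(y)|$ and that the $\ell^p$ norm is at most the $\ell^1$ norm. The second claim is the triangle inequality in $\ell^p$.
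\end{proof}

\begin{lemma}\label{lem:lor}
Let $G\ge0$, and let $a_1,\dots,a_n>0$ satisfy $a_{j+1}\ge2a_j$. Then
\[
\|G\|_{L^{q,r}}\ge c\,n^{1/r}\min_j a_j\,\mu(G\ge a_j)^{1/q}.
\]
\end{lemma}

\begin{proof}
The integers $k_j$ defined by $2^{k_j}<a_j\le2^{k_j+1}$ are distinct. Keep only these terms in \eqref{lor}.
\end{proof}

\begin{lemma}\label{lem:T}
Let $g\in L^p$ vanish outside a set $\Omega$ with $0<\mu(\Omega)<\infty$, and let $T$ have a kernel with values in $[0,1/(2\mu(\Omega))]$. Then $\|g\|_p\le2\|g-Tg\|_p$. Consequently \eqref{U} implies $\FK0$, and \eqref{U} with \eqref{P} or \eqref{PPI} implies $\FK1$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\|Tg\|_{L^p(\Omega)}\le\frac12\mu(\Omega)^{1/p-1}\|g\|_1\le\frac12\|g\|_p$, which gives the first claim. For the others, take $T=P_t$ with $t^\beta=2C\mu(\Omega)$ and use \eqref{basic}.
\end{proof}

\section{Sobolev and Faber--Krahn inequalities}

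In this section we prove the two characterizations of \eqref{S}. We shall use the identity $p\alpha/\beta=1-p/q$ repeatedly.

\subsection{Strong Sobolev inequality}

\begin{proof}[Proof of Theorem \ref{thm:FK}(1)]
Let $0\le f\in\B^{p,\alpha}(X)$ and $r=p/\theta$. With $f_k$ as in Lemma \ref{lem:cut}, put
\[
M_k=\mu(f>2^k),\qquad a_k=2^kM_k^{1/q},\qquad b_k=\Var(f_k)^\theta\|f\|_{p,\alpha}^{1-\theta}.
\]
The function $f_k$ vanishes outside $\{f>2^k\}$ and equals $2^k$ on $\{f>2^{k+1}\}$. Hence $\FK\theta$ gives $2^kM_{k+1}^{1/p}\le CM_k^{\alpha/\beta}b_k$. Raising this to the power $p/q$, multiplying by $2^{k(1-p/q)}$ and using Young's inequality, we get
\[
a_{k+1}\le Ca_k^{1-p/q}b_k^{p/q}\le\tfrac12a_k+Cb_k.
\]
By Chebyshev's inequality, $a_k\le2^{k(1-p/q)}\|f\|_p^{p/q}\to0$ as $k\to-\infty$. Iteration therefore gives $a_{k+1}\le C\sum_{j\ge0}2^{-j}b_{k-j}$, and so $\|a\|_{\ell^r}\le C\|b\|_{\ell^r}$. By Lemma \ref{lem:cut}(1) and the superadditivity of the lower limit,
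\[
\|b\|_{\ell^r}^r=\|f\|_{p,\alpha}^{r-p}\sum_k\Var(f_k)^p\le\|f\|_{p,\alpha}^{r-p}\,\Var(f)^p.
\]
The estimate now follows from \eqref{lor}. For $\theta=1-p\alpha/\beta$ we have $r=q$, which gives \eqref{S}.
\end{proof}

\subsection{Necessity on self-similar spaces}

Let $d$ be a metric on $X$ with $\mu(B(x,s))\simeq s^{d_H}$ for all $x\in X$ and $s>0$. By \emph{sub-Gaussian estimates} we mean upper and lower bounds for $p_t(x,y)$, for all $t>0$, of the form
\begin{equation}\label{sg}
c_1t^{-d_H/d_W}\exp\Big(-c_2\big(d(x,y)^{d_W}/t\big)^{1/(d_W-1)}\Big),
\end{equation}
with different constants on the two sides. Put $\beta=d_H/d_W$, $\sigma=\alpha d_W$ and
\[
\Psi_f(s)=s^{-d_H-p\sigma}\iint_{d(x,y)<s}|f(x)-f(y)|^p\,d\mu(x)\,d\mu(y).
\]
Then $pd_H/q=d_H-p\sigma$, and
\begin{equation}\label{metric}
\sup_{s>0}\Psi_f(s)\simeq\|f\|_{p,\alpha}^p,\qquad \Psi_f(6s)\le C\,\Phi_f(s^{d_W}),\qquad \Psi_f(s)\le Cs^{-p\sigma}\|f\|_p^p.
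\end{equation}
The first relation is Pietruska-Pa{\l}uba's theorem (\cite{PP}; see \cite[Theorem 3.4]{I}). The second comes from the heat kernel lower bound, and the third from the volume bound.

\begin{definition}\label{def:H}
A space as above is \emph{self-similar} if there is $A\ge1$ such that for each $L\ge1$ some homeomorphism $\delta_L$ of $X$ satisfies
\[
A^{-1}\le\frac{d(\delta_Lx,\delta_Ly)}{L\,d(x,y)}\le A,\qquad A^{-1}L^{d_H}\mu(E)\le\mu(\delta_LE)\le AL^{d_H}\mu(E).
\]
It has \emph{cutoff functions} if for each ball $B$ of radius $\rho$ there is $\psi$ with $\mathbf 1_B\le\psi\le\mathbf 1_{2B}$ and $\|\psi\|_{p,\alpha}^p\le C\rho^{d_H-p\sigma}$.
\end{definition}

The last condition is the usual upper bound on capacities. We assume both conditions in this subsection. The first lemma is a standard discrete convolution estimate; compare \cite[Section 5]{Bau}.

\begin{lemma}\label{lem:smooth}
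For $0\le f\in\B^{p,\alpha}(X)$ and $\rho>0$ there is $f^\rho\ge0$ such that
\[
\|f-f^\rho\|_p^p\le C\rho^{p\sigma}\Psi_f(6\rho),\qquad \sup_{s\le\rho}\Psi_{f^\rho}(s)\le C\Psi_f(6\rho),\qquad \|f^\rho\|_{p,\alpha}\le C\|f\|_{p,\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be a maximal $\rho$-separated set and $B_i=B(x_i,\rho)$. Let $\psi_i$ be a cutoff function for $B_i$ and $c_i$ the average of $f$ over $B_i$. Set $f^\rho=\sum_ic_i\psi_i/\sum_i\psi_i$; the denominator is at least $1$.

The sets $I_j=\{i:d(x_i,x_j)<4\rho\}$ have bounded cardinality. Put $\omega_j=\max_{i\in I_j}|c_i-c_j|$. Jensen's inequality and the bounded overlap of the balls give
\[
\rho^{d_H}\sum_j\omega_j^p+\sum_j\int_{B_j}|f-c_j|^p\,d\mu\le C\rho^{p\sigma}\Psi_f(6\rho).
\]
On $2B_j$ only indices in $I_j$ contribute to $f^\rho$, so $|f^\rho-c_j|\le\omega_j$ there. This proves the first bound.

If $x\in B_j$ and $d(x,y)<\rho$, the quotient rule applied to $f^\rho-c_j$ gives
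\[
|f^\rho(x)-f^\rho(y)|\le2\omega_j\sum_{i\in I_j}|\psi_i(x)-\psi_i(y)|.
\]
Hence $\Psi_{f^\rho}(s)\le C\rho^{d_H-p\sigma}\sum_j\omega_j^p\le C\Psi_f(6\rho)$ for $s\le\rho$.

For $s\ge\rho$ we have $\Psi_{f^\rho}(s)\le C\Psi_f(s)+Cs^{-p\sigma}\|f-f^\rho\|_p^p\le C\|f\|_{p,\alpha}^p$. With \eqref{metric}, this proves the last bound.
\end{proof}

\begin{lemma}\label{lem:super}
Assume $\B^{p,\alpha}(X)\subset L^{q,p/\theta}$. Let $0\le h\in L^p$ and $0<\varepsilon\le M$. Suppose that $\Psi_h\le M^p$ everywhere and $\Psi_h\le\varepsilon^p$ on some interval $(0,\rho]$. Then
\[
\|h\|_{L^{q,\infty}}\le C\varepsilon^\theta M^{1-\theta},
\]
with $C$ independent of $h,\rho,\varepsilon,M$.
\end{lemma}

\begin{proof}
By \eqref{metric} there is $R>\rho$ such that $\Psi_h\le\varepsilon^p$ outside $[\rho,R]$. Take $\Lambda>\max\{R/\rho,2^{q/d_H}\}$ and set
\[
h_j=\Lambda^{jd_H/q}\,h\circ\delta_{\Lambda^j},\qquad H=\Big(\sum_{j=1}^nh_j^p\Big)^{1/p},\qquad n=\lceil(M/\varepsilon)^p\rceil.
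\]
A change of variables gives
\[
\Psi_{h_j}(s)\le C\,\Psi_h(A\Lambda^js),\qquad \|h_j\|_p^p\le C\Lambda^{-jp\sigma}\|h\|_p^p.
\]
For each $s$, at most one $j$ satisfies $A\Lambda^js\in[\rho,R]$. Lemma \ref{lem:cut}(2) therefore yields
\[
\|H\|_{p,\alpha}^p\le C(M^p+n\varepsilon^p)\le CM^p.
\]
Enlarging $\Lambda$, we may also assume $\|H\|_p\le M$.

Let $\lambda>0$ and $a_j=\Lambda^{jd_H/q}\lambda$. Then $\mu(H\ge a_j)\ge c\Lambda^{-jd_H}\mu(h\ge\lambda)$. By Lemma \ref{lem:lor} and \eqref{cg},
\[
n^{\theta/p}\,\lambda\,\mu(h\ge\lambda)^{1/q}\le CM.
\]
Since $n^{\theta/p}\ge(M/\varepsilon)^\theta$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FK}(2)]
One direction is part 1. For the other, assume the inclusion and let $0\le g\in\B^{p,\alpha}(X)$ be nonzero. Then $g$ is not constant, so $\|g\|_{p,\alpha}>0$. Fix $V$ with $\Var(g)<V\le2\|g\|_{p,\alpha}$.

By \eqref{metric} there are $\rho_n\to0$ with $\Psi_g(6\rho_n)\le CV^p$. By Lemma \ref{lem:smooth}, $g^{\rho_n}\to g$ in $L^p$, and Lemma \ref{lem:super} applies to $g^{\rho_n}$ with $\varepsilon=CV$ and $M=2C\|g\|_{p,\alpha}$. Letting $n\to\infty$ and then $V\downarrow\Var(g)$, we obtain
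\[
\|g\|_{L^{q,\infty}}\le C\,\Var(g)^\theta\|g\|_{p,\alpha}^{1-\theta}.
\]
Finally, $\|g\|_p\le C\mu(g\ne0)^{1/p-1/q}\|g\|_{L^{q,\infty}}$ and $1/p-1/q=\alpha/\beta$.
\end{proof}

\subsection{Capacitary characterization}

We return to an arbitrary Dirichlet space. Note that $\beta/(p\alpha)$ is the conjugate exponent of $q/p$.

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Assume the capacitary condition. Let $0\le f\in\B^{p,\alpha}(X)$, and let $w$ and $m$ be as in the statement. The function $2^{-k}f_k$ is admissible for $E_k=\{f\ge2^{k+1}\}$. Hence
\[
\int f^pw\,d\mu\le\sum_k2^{(k+2)p}\int_{E_k}w\,d\mu\le4^pM\sum_km(\Phi_{f_k})\le4^pM\|f\|_{p,\alpha}^p.
\]
The last step applies Lemma \ref{lem:cut}(1) to finite partial sums. Taking the supremum over $w$ gives \eqref{S} with $S^p=4^pM$.

Conversely, assume \eqref{S} and fix $w$. Let $\mathcal C$ be the set of bounded functions $u$ on $(0,\infty)$ such that $u\ge\Phi_f$ for some $0\le f\in\B^{p,\alpha}(X)$ with $\int f^pw\,d\mu=1$. If $\mathcal C$ is empty, any mean will do.

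Otherwise $\mathcal C$ is convex. Indeed, if $f,g$ correspond to $u,v\in\mathcal C$, then by Lemma \ref{lem:cut}(2) the function $(\lambda f^p+(1-\lambda)g^p)^{1/p}$ corresponds to $\lambda u+(1-\lambda)v$. By H\"older's inequality and \eqref{S}, $\mathcal C$ is disjoint from the open convex set $\mathcal U=\{u:\sup u<S^{-p}\}$. The Hahn--Banach theorem gives a nonzero continuous functional $m$ with $\sup_{\mathcal U}m\le\inf_{\mathcal C}m$.

Since $\mathcal U$ is stable under subtraction of nonnegative functions, $m$ is positive, and we normalize it by $m(1)=1$. As $\mathcal U$ contains every constant less than $S^{-p}$, we have $m\ge S^{-p}$ on $\mathcal C$. By homogeneity,
\[
\int f^pw\,d\mu\le S^p\,m(\Phi_f)\qquad\text{for all }0\le f\in\B^{p,\alpha}(X).
\]
Applying this to $f\ge\mathbf 1_E$ completes the proof.
\end{proof}

\section{Products of Dirichlet spaces}

Throughout the section, $X=X_1\times X_2$ carries the measure $\mu_1\otimes\mu_2$ and the semigroup $P^1_t\otimes P^2_t$. Define $e_1(f,t)^p=\int_{X_2}e(f(\cdot,y),t)^p\,d\mu_2(y)$, and define $e_2$ symmetrically.

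\subsection{The embedding}

\begin{lemma}\label{lem:partial}
For $f\in L^p(X)$ and $t>0$,
\[
e(f,t)\le e_1(f,t)+e_2(f,t),\qquad e_i(f,2t)\le2e(f,t)\quad(i=1,2).
\]
\end{lemma}

\begin{proof}
For the first inequality, change one coordinate at a time and use Minkowski's inequality. For the second, consider the measure
\[
d\mu_1(x)\,d\mu_2(y)\,p^1_t(x,dx')\,p_t^1(x,dx'')\,p^2_t(y,dy').
\]
With respect to it, both $f(x',y')-f(x,y)$ and $f(x'',y')-f(x,y)$ have $L^p$ norm $e(f,t)$. By symmetry and the semigroup property, $(x',x'',y')$ is distributed according to $\nu^1_{2t}\otimes\mu_2$. So the difference of these two functions has norm $e_1(f,2t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}(1)]
Let $g\in\B^{p,\alpha}(X)$, and suppose $\Omega=\{g\ne0\}$ has finite positive measure. Choose $t_n\to0$ with $\Phi_g(t_n)\to\Var(g)^p$. Apply \eqref{P} to almost every $g(\cdot,y)$, and then use Fatou's lemma and Lemma \ref{lem:partial}. For every $u>0$ this gives
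\[
u^{-p\alpha}e_1(g,u)^p\le C\liminf_{n\to\infty}t_n^{-p\alpha}e_1(g,2t_n)^p\le C\,\Var(g)^p.
\]
Lemma \ref{lem:partial} also gives $e_2(g,v)\le Cv^\alpha\|g\|_{p,\alpha}$ for every $v>0$.

Fix $V>\Var(g)$ and $M>\|g\|_{p,\alpha}$. The operator $T=P^1_u\otimes P^2_v$ has kernel at most $C_0u^{-\beta_1}v^{-\beta_2}$, and
\[
\|g-Tg\|_p\le e_1(g,u)+e_2(g,v)\le C(u^\alpha V+v^\alpha M).
\]
Choose $u,v$ so that $u^{\beta_1}v^{\beta_2}=2C_0\mu(\Omega)$ and $u^\alpha V=v^\alpha M$. With $\theta=\beta_1/\beta$, the common value of the last two quantities is $(2C_0\mu(\Omega))^{\alpha/\beta}V^\theta M^{1-\theta}$. Lemma \ref{lem:T} then gives $\FK\theta$, on letting $V\downarrow\Var(g)$ and $M\downarrow\|g\|_{p,\alpha}$.

Finally, $\beta_1/\beta\ge1-p\alpha/\beta$ exactly when $\beta_2\le p\alpha$.
\end{proof}

\subsection{Optimality}

\begin{definition}\label{def:bump}
A space satisfying \eqref{U} with exponent $b$ \emph{has bumps of order $\gamma$} if for each $u>0$ there is $0\le\psi_u\le1$ with
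\[
\mu(\psi_u=1)\ge cu^b,\qquad \|\psi_u\|_p^p\le Cu^b,\qquad \|\psi_u\|_{p,\gamma}^p\le Cu^{b-p\gamma}.
\]
\end{definition}

By Lemma \ref{lem:partial}, a product of spaces with bumps of order $\gamma$ has bumps of order $\gamma$, the exponents $b$ being added. A single point has bumps of every order, with $b=0$.

\begin{proposition}\label{prop:neg}
Let $X_1$ have bumps of order $\alpha$, with exponent $\beta_1\ge0$. Let $X_2$ have bumps of order $\gamma>\alpha$, with exponent $\beta_2>0$. Put $\beta=\beta_1+\beta_2$. If $\B^{p,\alpha}(X)\subset L^{q,r}$, then $1/r\le\beta_1/(p\beta)$.
\end{proposition}

\begin{proof}
Denote the bumps by $\psi_u$ and $\chi_v$, and let $\theta=\beta_1/\beta$. For $n\ge1$ and $1\le j\le n$ set
\[
u_j=2^{-jq/\beta},\qquad v_j=n^{-1/(p\alpha)}u_j,\qquad V_j=u_j^{\beta_1}v_j^{\beta_2},\qquad g_j=V_j^{-1/q}\,\psi_{u_j}\otimes\chi_{v_j}.
\]
Then $V_j^{1-p/q}=n^\theta v_j^{p\alpha}$. Definition \ref{def:bump} and the bound $e(\chi_v,t)\le2\|\chi_v\|_p$ give, for all $t>0$,
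\begin{align*}
t^{-p\alpha}e_1(g_j,t)^p&\le CV_j^{1-p/q}u_j^{-p\alpha}=Cn^{\theta-1},\\
t^{-p\alpha}e_2(g_j,t)^p&\le Cn^\theta\min\big\{(t/v_j)^{p(\gamma-\alpha)},(v_j/t)^{p\alpha}\big\}.
\end{align*}
We also have $\|g_j\|_p^p\le Cu_j^{p\alpha}$.

The sequence $(v_j)$ is geometric with a fixed ratio, so the minima have a sum bounded independently of $t$ and $n$. By Lemmas \ref{lem:partial} and \ref{lem:cut}(2), the function $G=(\sum_jg_j^p)^{1/p}$ satisfies
\[
\|G\|_p+\|G\|_{p,\alpha}\le Cn^{\theta/p}.
\]
On the other hand, $G\ge V_j^{-1/q}$ on a set of measure at least $cV_j$, and these heights double with $j$. Lemma \ref{lem:lor} gives $\|G\|_{L^{q,r}}\ge cn^{1/r}$. Now use \eqref{cg} and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}(2)]
The equivalence follows from part 1, Theorem \ref{thm:FK}(1) and Proposition \ref{prop:neg}. If \eqref{P} or \eqref{PPI} held on $X$, Lemma \ref{lem:T} and Theorem \ref{thm:FK}(1) would give the inclusion with $r=p<p\beta/\beta_1$.
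\end{proof}

\subsection{Examples}

\begin{example}\label{ex:R}\rm
The space $\R^n$ satisfies \eqref{U} with exponent $n/2$, and rescaled smooth functions are bumps of order $1/2$. It satisfies \eqref{P} with $\alpha=1/2$. Indeed, $\|f(\cdot+mh)-f\|_p\le m\|f(\cdot+h)-f\|_p$ gives $e(f,m^2s)\le m\,e(f,s)$ for integers $m$. One then takes $m=\lfloor\sqrt{t/s}\rfloor$, uses \eqref{basic} and lets $s\to0$.
\end{example}

\begin{example}[Dyadic half-line]\label{ex:D}\rm
Let $b>0$ and $\lambda_j=2^{-j/b}$. On $[0,\infty)$ with Lebesgue measure, let $\Pi_j$ be the operator that averages over dyadic intervals of length $2^j$. Then
\[
P_t=\sum_{j\in\mathbb Z}e^{-t\lambda_j}(\Pi_{j-1}-\Pi_j)=\sum_{j\in\mathbb Z}w_j(t)\Pi_j,\qquad w_j(t)=e^{-t\lambda_{j+1}}-e^{-t\lambda_j},
\]
is a conservative symmetric Markov semigroup. Call the resulting space $\mathbb D_b$.

Its kernel is at most $\sum_j2^{-j}e^{-t\lambda_{j+1}}\le Ct^{-b}$. For $I=[0,2^i)$ we have
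\[
e(\mathbf 1_I,t)^p\le2^{i+1}\sum_{j>i}w_j(t)\le2^{i+1}\lambda_it.
\]
Choosing $2^i\simeq u^b$ gives bumps of order $1/p$. Finally, $w_j(t)/t\le\lambda_j-\lambda_{j+1}$, with equality in the limit $t\to0$. By Fatou's lemma, \eqref{P} holds with $\alpha=1/p$.
\end{example}

\begin{example}[Bessel half-line]\label{ex:Bes}\rm
Let $b\ge1$, $d\mu=x^{2b-1}dx$ on $(0,\infty)$ and $\mathcal E(f,f)=\int(f')^2d\mu$. The classical formula for the Bessel kernel and the bound $I_\nu(z)\le Cz^\nu(1+z)^{-\nu-1/2}e^z$ give
\[
p_t(x,y)=\frac{(xy)^{1-b}}{2t}e^{-\frac{x^2+y^2}{4t}}I_{b-1}\Big(\frac{xy}{2t}\Big)\le Ct^{-1/2}(t+xy)^{1/2-b}e^{-\frac{(x-y)^2}{4t}}.
\]
So \eqref{U} holds with exponent $b$. Since $y^2/(t+xy)\le2+(x-y)^2/t$, we also have $\int|x-y|^pp_t(x,y)\,d\mu(y)\le Ct^{p/2}$ for all $x$.

Let $\psi_u(x)=(2-x/\sqrt u)_+\wedge1$. This function is $u^{-1/2}$-Lipschitz and vanishes for $x\ge2\sqrt u$, so $e(\psi_u,t)^p\le Cu^{b-p/2}t^{p/2}$. Thus the space has bumps of order $1/2$.
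\end{example}

Theorem \ref{thm:prod} now gives explicit thresholds for every $p\ne2$.
\begin{itemize}
\item If $1\le p<2$ and $\alpha=1/2$, then \eqref{S} holds on $\R^2\times\mathbb D_b$ if and only if $b\le p/2$.
\item If $p>2$ and $\alpha=1/p$, then \eqref{S} holds on $\mathbb D_1\times\R^n$ if and only if $n\le2$.
\end{itemize}
None of these spaces satisfies \eqref{P} or \eqref{PPI}.

\section{Sobolev inequalities under ultracontractivity alone}

This section is devoted to Theorem \ref{thm:drop}.

\subsection{The range where no further assumption is needed}

The following is the continuous-time counterpart of the first main theorem of \cite{ABC}.

\begin{proposition}\label{prop:univ}
On every Dirichlet space, \eqref{P} holds for $\alpha\ge\max\{1/2,1/p\}$. One may take $C=1$ if $p\le2$, and $C=\sqrt{8(p-1)}$ if $p>2$.
\end{proposition}

\begin{proof}
It is enough to treat $\alpha=\max\{1/2,1/p\}$. Indeed, finiteness of $\Var(f)$ at a larger exponent forces it to vanish at this one, and then $e(f,\cdot)\equiv0$.

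For $p=2$, the function $t^{-1}e(f,t)^2=2t^{-1}\langle(I-P_t)f,f\rangle$ is nonincreasing by the spectral theorem. For $p<2$, write
\[
|a-b|^p=c_p\int_0^\infty|e^{i\xi a}-e^{i\xi b}|^2\,\xi^{-1-p}\,d\xi,
\]
and apply the case $p=2$ to the real and imaginary parts of $e^{i\xi f}-1\in L^2$. It follows that $t^{-1}e(f,t)^p$ is nonincreasing.

Let $p>2$. Equip $X^{2n+1}$ with the measure $\mu(dz_0)\,p_s(z_0,dz_1)\cdots p_s(z_{2n-1},dz_{2n})$, which is invariant under reversal of the coordinates. For $1\le j\le n$ put
\[
d_j=f(z_{2j})-P_sf(z_{2j-1}),\qquad d_j'=f(z_{2j-2})-P_sf(z_{2j-1}).
\]
Then $f(z_{2n})-f(z_0)=\sum_jd_j-\sum_jd'_j$, and reversal exchanges the two sums. By \eqref{basic}, $\|d_j\|_p\le2e(f,s)$.

On any measure space, H\"older's inequality bounds the second derivative of $\tau\mapsto\|F+\tau d\|_p^2$ by $2(p-1)\|d\|_p^2$. Hence
\[
\|F+d\|_p^2\le\|F\|_p^2+(p-1)\|d\|_p^2\qquad\text{whenever }\int|F|^{p-2}Fd=0.
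\]
By the Markov property this applies to $F=d_1+\dots+d_{j-1}$ and $d=d_j$. Induction gives $e(f,2ns)\le4\sqrt{(p-1)n}\,e(f,s)$. For $t>2s$ and $n=\lfloor t/2s\rfloor$, \eqref{basic} then yields
\[
e(f,t)\le\sqrt{8(p-1)t}\;s^{-1/2}e(f,s)+\sup_{0<h<2s}e(f,h).
\]
Take the lower limit as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drop}(1)]
If $\alpha\ge\max\{1/2,1/p\}$, combine Proposition \ref{prop:univ}, Lemma \ref{lem:T} and Theorem \ref{thm:FK}(1).

Otherwise, we apply Proposition \ref{prop:neg} with $X_1$ a point. If $\alpha<1/p$, take $X_2=\mathbb D_\beta$. If $1/p\le\alpha<1/2$, then $\beta>1$, and we take the Bessel half-line with $b=\beta$. In both cases \eqref{U} holds, but $\B^{p,\alpha}$ is contained in no $L^{q,r}$ with $r<\infty$.
\end{proof}

\subsection{Failure at the critical Besov exponent}

We shall multiply two nested fractals that have the same walk dimension but different $L^p$ critical exponents. We first state the known results that we use.

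Let $K$ be a connected nested fractal generated by $N$ homotheties $F_i$ of ratio $1/L$, so that $d_H=\log N/\log L$. Let $V_0$ be its set of essential fixed points and $V_n=\bigcup_{|w|=n}F_w(V_0)$. Place the origin at a point of $V_0$ and let $K^\infty=\bigcup_nL^nK$. For $u:V_0\to\R$ put
\[
D_0(u)=\min_{c\in\R}\sum_{x\in V_0}|u(x)-c|^p,\qquad D_n(u)=\min_{f:V_n\to\R,\ f|_{V_0}=u}\ \sum_{|w|=n}D_0(f\circ F_w).
\]
\begin{enumerate}
\item[(a)] For $1<p<\infty$ there is $\tau_p>0$ with $D_n(u)\simeq\tau_p^{-n}D_0(u)$. Let $\sigma_p=\log(N\tau_p)/(p\log L)$. For $\sigma=\sigma_p$, the functions on $K$ with $\sup_s\Psi_f(s)<\infty$ form a dense subspace of $C(K)$. For $\sigma>\sigma_p$ they are constant. See \cite[Sections 4--6]{CGQ}, \cite[Section 5]{GYZ} and \cite[Section 6]{KS}.
\item[(b)] If the Euclidean and geodesic metrics of $K^\infty$ are comparable, Brownian motion on $K^\infty$ satisfies the two-sided estimates \eqref{sg} with $d_W=\log(N\tau_2)/\log L$ \cite{Kum,FHK}.
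\item[(c)] In the situation of (b), $\B^{1,d_H/d_W}(K^\infty)$ contains the indicators of cells, and $\B^{1,\alpha}(K^\infty)=\{0\}$ for $\alpha>d_H/d_W$ \cite{III}. Accordingly we set $\tau_1=1$ and $\sigma_1=d_H$.
\end{enumerate}

\begin{lemma}\label{lem:nested}
In the situation of \textup{(b)}, let $p\ge1$ and $\alpha_p=\sigma_p/d_W$. Then $\B^{p,\alpha_p}(K^\infty)$ is dense in $L^p$, the space $K^\infty$ has bumps of order $\alpha_p$, and $\B^{p,\alpha}(K^\infty)=\{0\}$ for $\alpha>\alpha_p$.
\end{lemma}

\begin{proof}
We use the first relation in \eqref{metric} throughout. Let $p>1$. By (a) and truncation, a continuous function on $K$ vanishing near $V_0$ is a uniform limit of functions that vanish near $V_0$ and have $\sup\Psi_f<\infty$ for $\sigma=\sigma_p$. Their extensions by zero lie in $\B^{p,\alpha_p}(K^\infty)$. Dilating by powers of $L$ gives density. If $\alpha>\alpha_p$, an element of $\B^{p,\alpha}(K^\infty)$ is constant on each $L^nK$, and hence is zero. For $p=1$, these two statements follow from (c).

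In both cases, truncation provides $\psi\in\B^{p,\alpha_p}(K^\infty)$ with $0\le\psi\le1$ and $\mu(\psi=1)>0$. The functions $\psi(L^{-i}\,\cdot)$, with $i\in\mathbb Z$ chosen so that $L^{id_W}\simeq u$, are the required bumps.
\end{proof}

Fix an integer $k\ge3$. Let $T_k$ be the unbounded Vicsek cross in $\R^d$, where $2d+1=3^{k-1}$. Up to translation, it is generated by the maps $x\mapsto x/3$ and $x\mapsto(x\pm2e_i)/3$, with $V_0=\{\pm e_1,\dots,\pm e_d\}$. Let $G_k$ be the unbounded Sierpi\'nski gasket over a regular simplex with $N=2^k-2$ vertices, for which $L=2$. Both are nested fractals whose Euclidean and geodesic metrics are comparable.

\begin{lemma}\label{lem:exp}
Both $T_k$ and $G_k$ have walk dimension $k$. For fixed $p\ge1$,
\[
p\,\sigma_p(T_k)=k+p-2,\qquad p\,\sigma_p(G_k)=k+o(1)\quad\text{as }k\to\infty.
\]
\end{lemma}

\begin{proof}
For $p=1$ these are the values of $d_H$, so let $p>1$.

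On the cross, let $u(\pm e_1)=\pm1$ and $u=0$ at the other points of $V_0$. The segment $[-e_1,e_1]$ passes through $3^n$ cells of level $n$, so H\"older's inequality gives $D_n(u)\ge c\,3^{-n(p-1)}$. The function equal to $x_1$ on this segment and constant on each branch attached to it gives the reverse bound. Hence $\tau_p=3^{p-1}$, which yields $p\sigma_p=k+p-2$ and $d_W=k$.

On the gasket, the classical value $\tau_2=(N+2)/N$ gives $d_W=k$. It remains to prove
\begin{equation}\label{tau}
1\le\tau_p\le(1+2N^{-1/p})^p.
\end{equation}
Each vertex of the simplex lies in exactly one cell of level $n$. Testing with the indicator of a vertex gives the lower bound.

For the upper bound, let $x_1,\dots,x_N$ be the vertices and $x_{ij}=(x_i+x_j)/2$. Given $f:V_1\to\R$, let $c_i$ be a minimizing constant in $D_0(f\circ F_i)$, and put $b_{ij}=f(x_{ij})-c_i$. Since $x_{ij}=x_{ji}$, we have $c_i-c_j=b_{ji}-b_{ij}$. Therefore
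\[
f(x_i)-\frac1N\sum_jc_j=b_{ii}+\frac1N\sum_jb_{ji}-\frac1N\sum_jb_{ij}.
\]
Taking $\ell^p$ norms in $i$ and applying Jensen's inequality to the two averages, we find
\[
D_0(f|_{V_0})\le(1+2N^{-1/p})^p\sum_{i,j}|b_{ij}|^p=(1+2N^{-1/p})^p\sum_iD_0(f\circ F_i).
\]
Iterating this inequality proves \eqref{tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drop}(2)]
Let $p\ne2$. By Lemma \ref{lem:exp}, the critical exponents of $T_k$ and $G_k$ differ when $k$ is large. Let $X_1$ be the space with the smaller exponent $\alpha$, and let $Y$ be the other one, with exponent $\gamma>\alpha$. Set
\[
X_2=Y\times Y,\qquad X=X_1\times X_2.
\]
All three factors have walk dimension $k$. Multiplying their volume and heat kernel estimates shows that $X$, with the maximum metric, is Ahlfors regular and satisfies the two-sided estimates \eqref{sg} with $d_W=k$.

As $k\to\infty$, we have $p\alpha\to1$ and $\beta_2=2d_H(Y)/k\to2$. Fix $k$ so large that $\beta_2>p\alpha$. Then $q<p\beta/\beta_1$. By Lemma \ref{lem:nested} and Proposition \ref{prop:neg}, $\B^{p,\alpha}(X)\not\subset L^q$.

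It remains to check that $\alpha$ is critical for $X$. We have $\B^{p,\gamma}(Y)\subset\B^{p,\alpha}(Y)$, and by Lemma \ref{lem:partial} tensor products of functions from the spaces $\B^{p,\alpha}$ of the factors lie in $\B^{p,\alpha}(X)$. So $\B^{p,\alpha}(X)$ is dense in $L^p$.

Now let $f\in\B^{p,\alpha'}(X)$ with $\alpha'>\alpha$. For $h\in L^{p'}(X_2)$, where $p'$ is conjugate to $p$, put $f_h=\int f(\cdot,y)h(y)\,d\mu_2(y)$. By H\"older's inequality and Lemma \ref{lem:partial},
\[
e(f_h,t)\le\|h\|_{p'}\,e_1(f,t)\le Ct^{\alpha'}.
\]
Thus $f_h\in\B^{p,\alpha'}(X_1)=\{0\}$ for every $h$, and so $f=0$.

Finally, \eqref{P} and \eqref{PPI} fail on $X$, since either one together with \eqref{U} would imply \eqref{S}.
\end{proof}

The last step uses \eqref{P} only for $f\in\B^{p,\alpha}(X)$, so that restricted form fails as well. By \eqref{metric}, the Korevaar--Schoen property $\mathcal P(p,\alpha_p)$ of \cite{Bau} also fails on $X$.

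\begin{thebibliography}{99}

\bibitem{AB} P. Alonso Ruiz and F. Baudoin, Gagliardo--Nirenberg, Trudinger--Moser and Morrey inequalities on Dirichlet spaces, arXiv:2001.06157.

\bibitem{ABC} P. Alonso Ruiz, F. Baudoin and L. Chen, Weak monotonicity, critical exponents, and Gagliardo--Nirenberg inequalities on weighted graphs, arXiv:2611.34017.

\bibitem{I} P. Alonso Ruiz, F. Baudoin, L. Chen, L. Rogers, N. Shanmugalingam and A. Teplyaev, Besov class via heat semigroup on Dirichlet spaces I: Sobolev type inequalities, \emph{J. Funct. Anal.} 278 (2020); arXiv:1811.04267.

\bibitem{III} P. Alonso Ruiz, F. Baudoin, L. Chen, L. Rogers, N. Shanmugalingam and A. Teplyaev, Besov class via heat semigroup on Dirichlet spaces III: BV functions and sub-Gaussian heat kernel estimates, \emph{Calc. Var. Partial Differential Equations} 60 (2021).

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, Sobolev inequalities in disguise, \emph{Indiana Univ. Math. J.} 44 (1995).

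\bibitem{Ball} K. Ball, Markov chains, Riesz transforms and Lipschitz maps, \emph{Geom. Funct. Anal.} 2 (1992).

\bibitem{Bau} F. Baudoin, Korevaar--Schoen--Sobolev spaces and critical exponents in metric measure spaces, arXiv:2207.12191.

\bibitem{CGQ} S. Cao, Q. Gu and H. Qiu, $p$-energies on p.c.f. self-similar sets, \emph{Adv. Math.} 405 (2022); arXiv:2112.10932.

\bibitem{FHK} P. Fitzsimmons, B. Hambly and T. Kumagai, Transition density estimates for Brownian motion on affine nested fractals, \emph{Comm. Math. Phys.} 165 (1994).

\bibitem{GYZ} J. Gao, Z. Yu and J. Zhang, Heat kernel-based $p$-energy norms on metric measure spaces, arXiv:2303.10414.

\bibitem{KS} N. Kajino and R. Shimizu, Korevaar--Schoen $p$-energy forms and associated $p$-energy measures on fractals, arXiv:2404.13435.

\bibitem{Kol} V. I. Kolyada, Fractional integrals and Fourier transforms, arXiv:1709.07195.

\bibitem{Kum} T. Kumagai, Estimates of transition densities for Brownian motion on nested fractals, \emph{Probab. Theory Related Fields} 96 (1993).

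\bibitem{Mau} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11 (1974).

\bibitem{Maz} V. Maz'ya, \emph{Sobolev Spaces}, Springer, 1985.

\bibitem{MS} M. Murugan and R. Shimizu, First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet, \emph{Comm. Pure Appl. Math.} 78 (2025).

\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm and S. Sheffield, Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces, \emph{Duke Math. J.} 134 (2006).

\bibitem{PP} K. Pietruska-Pa{\l}uba, Heat kernel characterisation of Besov--Lipschitz spaces on metric measure spaces, \emph{Manuscripta Math.} 131 (2010).

\bibitem{Var} N. Varopoulos, Hardy--Littlewood theory for semigroups, \emph{J. Funct. Anal.} 63 (1985).

\end{thebibliography}

\end{document}
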